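\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\LK}{\,[\![}
\newcommand{\RK}{]\!]}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\begin{document}

\title{On the arithmetic of ideals of polynomial rings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geroldinger and Khadam proved that the monoid of nonzero ideals of a polynomial ring in at least two indeterminates, provided that it is a BF-monoid, is fully elastic, has unions of sets of lengths equal to $\N_{\ge 2}$, and is not transfer Krull. We give a short, self-contained proof of their theorem, in which a single family of atoms, treated without case distinctions, replaces four. The proof works over every domain.
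\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $D$ be a commutative integral domain, $R = D[X_1, \ldots, X_n]$ with $n \ge 2$, and let $\mathcal I (R)$ be the set of nonzero ideals of $R$ under ideal multiplication. This semigroup is not cancellative, so it lies outside the classical factorization theory of \cite{Ge-HK06}. Its arithmetic was first investigated by Geroldinger and Khadam \cite[Theorem 5.1]{Ge-Kh22}. Further atoms of $\mathcal I (R)$, and the submonoid of monomial ideals, have since been studied by Bogdanovic, Cossu, and Khadam (\cite{Bo-Co-Kh25, Bo-Co26}). There are close parallels with the work of Fan and Tringali on power monoids (\cite{Fa-Tr18}).

The main difficulty in the theorem of Geroldinger and Khadam is to write $\langle X_1, X_2 \rangle^{d+1}$ as a product of two atoms for every $d \ge 1$. They use three infinite families of monomial ideals and one exceptional ideal, each with its own irreducibility proof (\cite[Proposition 5.10]{Ge-Kh22}). These proofs are prepared by lemmas on primary ideals and on echelon bases of spaces of forms. Two of the families were later unified by a criterion involving sum-free sets (\cite[Theorem 3.3]{Bo-Co-Kh25}). That criterion rests on the same lemmas, and it does not reach the ideals needed for even $d \ge 4$ (see Remark \ref{3.5}).

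The present proof makes two changes. First, we work for all $d \ge 1$ with the ideal generated by the binomial $X_1^d + X_2^d$ and the monomials $X_1^{d-j}X_2^j$ with $j$ odd. One parity argument shows that it is an atom, so even degrees need no separate treatment and there are no exceptional degrees. Second, we regard $X_3, \ldots, X_n$ as coefficients and consider only divisors of powers of $\langle X_1, X_2 \rangle$. A comparison of degrees then takes the place of the theory of primary ideals. Monomial orders and echelon bases are not needed.

Several ideas are taken from earlier work. The passage to forms of lowest degree is the method of \cite{Ge-Kh22}. For odd $d$, our ideals are those of \cite[Proposition 5.10.2]{Ge-Kh22}, and the parity argument originates there; we use it in the sum-free form of \cite{Bo-Co-Kh25}. Binomial generators of degrees two and three also occur in \cite{Ge-Kh22}. The arithmetical consequences are drawn from the atoms essentially as in \cite{Ge-Kh22}, and we shift sets of lengths as is done for monomial ideals in \cite[Propositions 3.2 and 3.4]{Bo-Co26}. No result of these papers is assumed.

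Section \ref{2} contains the definitions. The theorem is stated and proved in Section \ref{3}.

\section{Background on the arithmetic of monoids of ideals} \label{2}

We write $\N = \{1, 2, \ldots\}$ and $\N_0 = \N \cup \{0\}$. Intervals $[a,b]$ consist of integers, and $\subset$ allows equality.

\smallskip
\noindent
{\bf Sets of lengths.} Let $R$ be a domain and $H = \mathcal I (R)$. The only unit of $H$ is its identity $R$. An {\it atom} is a nonzero proper ideal which is not a product of two proper ideals. A {\it factorization} of $I \in H$ is an unordered finite sequence of atoms with product $I$, and the {\it set of lengths} $\mathsf L (I) \subset \N_0$ records how many terms the factorizations of $I$ have. For $k \in \N$, the union of all sets of lengths that contain $k$ is denoted by $\mathcal U_k (H)$. The {\it elasticity} of a nonempty set $L \subset \N$ is $\rho (L) = \sup L / \min L$, we put $\rho (\{0\}) = 1$, and $\rho (H)$ is the supremum of the elasticities of the nonempty sets of lengths. The divisors of the powers of $I$ form a submonoid $\LK I \RK$ of $H$. One calls $H$
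\begin{itemize}
\item a {\it BF-monoid} if all sets of lengths are finite and nonempty,
\item an {\it FF-monoid} if each element has at least one and only finitely many factorizations,
\item {\it locally finitely generated} if all submonoids $\LK I \RK$ are finitely generated, and
\item {\it fully elastic} if each rational $q$ with $1 < q < \rho (H)$ is the elasticity of a set of lengths.
\end{itemize}
These are the definitions of \cite{Ge-Kh22}. They make sense without the standing assumption of that paper that $IJ = I$ implies $J = R$, and we do not impose it.

\smallskip
\noindent
{\bf Transfer homomorphisms.} Let $B$ be a commutative monoid with unit group $B^{\times}$. A homomorphism $\theta \colon H \to B$ is a {\it transfer homomorphism} if
\begin{enumerate}
\item[{\bf (T1)}] $B = \theta (H) B^{\times}$, and $\theta (I) \in B^{\times}$ holds only for $I = R$;
\item[{\bf (T2)}] every decomposition $\theta (I) = b_1b_2$ in $B$ lifts to a decomposition $I = I_1I_2$ in $H$ with $\theta (I_1) \in b_1B^{\times}$ and $\theta (I_2) \in b_2B^{\times}$.
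\end{enumerate}
If $H$ admits a transfer homomorphism to a Krull monoid, then $H$ is called {\it transfer Krull}. All we need to know about Krull monoids is that they are, by definition, cancellative.

\section{On the ideals of polynomial rings in at least two indeterminates} \label{3}

This section is devoted to the following theorem.

\begin{theorem} \label{3.1}
Let $D$ be a domain, $n \ge 2$, and $R = D[X_1, \ldots, X_n]$.
\begin{enumerate}
\item $\mathcal I (R)$ is not transfer Krull and not locally finitely generated. If $D$ is infinite or $n \ge 3$, then it is not an FF-monoid.
\item $\mathcal U_k ( \mathcal I (R) ) = \N_{\ge 2}$ for every $k \ge 2$.
\item $\mathsf L ( \langle X_1, X_2 \rangle^k ) = [2,k]$ for every $k \ge 2$.
\item Every rational $q > 1$ is the elasticity of a set of lengths. In particular, $\mathcal I (R)$ is fully elastic.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 5.1]{Ge-Kh22}, where $\mathcal I (R)$ is assumed to be a BF-monoid and where the failure of the FF-property is shown for infinite $D^{\times}$.

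For the rest of the paper we put
\[
X = X_1, \quad Y = X_2, \quad A = D[X_3, \ldots, X_n], \quad R = A[X,Y], \quad \text{and} \quad \mathfrak p = \langle X, Y \rangle \,,
\]
and $K$ is the quotient field of $A$. Degrees and forms (that is, homogeneous polynomials) always refer to $X$ and $Y$ alone. For $I \in \mathcal I (R)$, let $\ord (I)$ be the least degree of a monomial occurring in an element of $I$. Equivalently, it is the largest $a \in \N_0$ with $I \subset \mathfrak p^a$. Since a product of nonzero forms is nonzero, we have
\begin{equation} \label{order}
\ord (IJ) = \ord (I) + \ord (J) \quad \text{for all} \ I, J \in \mathcal I (R) \,.
\end{equation}

\begin{lemma} \label{3.2}
If $I \in \LK \mathfrak p \RK$ is a proper ideal, then $\ord (I) \ge 1$ and $\emptyset \ne \mathsf L (I) \subset [1, \ord (I)]$.
\end{lemma}

\begin{proof}
Let $IJ = \mathfrak p^k$ and suppose that $\ord (I) = 0$. Then $\ord (J) = k$, so $J \subset \mathfrak p^k = IJ \subset J$, and therefore $I \mathfrak p^k = \mathfrak p^k$. As $\mathfrak p^k$ is finitely generated, Nakayama's Lemma (\cite[Corollary 2.5]{At-Ma69}) gives $x \in I$ with $(1-x) \mathfrak p^k = 0$. Hence $1 = x \in I$, a contradiction.

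The same reasoning applies to every proper ideal dividing $I$. By \eqref{order}, a decomposition of $I$ into proper ideals therefore has at most $\ord (I)$ factors, and a longest one consists of atoms.
\end{proof}

\begin{lemma} \label{3.3}
$\mathsf L (XI) = 1 + \mathsf L (I)$ for every $I \in \mathcal I (R)$.
\end{lemma}

\begin{proof}
If a product of ideals lies in the prime ideal $\langle X \rangle$, then so does one of the factors, and this factor equals $XJ$ for an ideal $J$. Thus a decomposition of $\langle X \rangle$ into two factors reads $\langle X \rangle = (XJ)J'$, which forces $J' = R$. So $\langle X \rangle$ is an atom. Likewise, every factorization of $XI$ contains an atom of the form $XJ$, and this atom must be $\langle X \rangle$. Cancelling $X$, we see that the factorizations of $XI$ are those of $I$ with $\langle X \rangle$ adjoined.
\end{proof}

The next proposition is the core of the proof.

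\begin{proposition} \label{3.4}
For $d \in \N$, let
\[
\mathfrak u_d = \big\langle \{ X^d + Y^d \} \cup \{ X^{d-j}Y^j \colon j \in [1,d] \ \text{\rm is odd} \} \big\rangle \,.
\]
\begin{enumerate}
\item $\mathfrak p \, \mathfrak u_d = \mathfrak p^{d+1}$.
\item $\mathfrak u_d$ is an atom of $\mathcal I (R)$. In particular, $\mathfrak p = \mathfrak u_1$ is an atom.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The inclusion $\subset$ is clear. Multiplying the monomial generators of $\mathfrak u_d$ by $X$ and by $Y$, we find $X^{d+1-i}Y^i \in \mathfrak p \, \mathfrak u_d$ for all $i \in [1,d]$. The two remaining generators of $\mathfrak p^{d+1}$ then lie in $\mathfrak p \, \mathfrak u_d$ as well, because
\[
X^{d+1} = X (X^d+Y^d) - XY^d \quad \text{and} \quad Y^{d+1} = Y (X^d+Y^d) - X^dY \,.
\]

2. Suppose that $\mathfrak u_d = IJ$ with proper ideals $I$ and $J$. Both divide $\mathfrak p^{d+1}$, so $a = \ord (I)$ and $b = \ord (J)$ are positive by Lemma \ref{3.2}, and $a+b = d$. Let $V$ be the $A$-module of degree $a$ components of elements of $I$, and let $W$ be the $A$-module of degree $b$ components of elements of $J$. Comparing components of degree $d$ in $\mathfrak u_d = IJ$ shows that the products $fg$, with $f \in V$ and $g \in W$, span the same $A$-module $U$ as the listed generators of $\mathfrak u_d$.

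For a nonzero form $h$, let $\mathsf v (h)$ be the exponent of the highest power of $Y$ dividing $h$. An $A$-linear combination of the generators which is divisible by $Y$ cannot involve $X^d+Y^d$. Hence
\begin{equation} \label{odd}
\mathsf v (h) \ \text{is zero or odd for every nonzero} \ h \in U \,.
\end{equation}

Since $X^d+Y^d \in U$, there is $f \in V$ with $\mathsf v (f) = 0$, that is, with $f(1,0) \ne 0$. The forms $X^d+Y^d$ and $X^{d-1}Y$ of $U$ are coprime in $K[X,Y]$, so the nonconstant form $f$ does not divide both of them. Consequently there is $h \in V \setminus Kf$, and
\[
f' = f(1,0) \, h - h(1,0) \, f
\]
is a nonzero element of $V$ with $\mathsf v (f') > 0$. By symmetry, there are nonzero $g, g' \in W$ with $\mathsf v (g) = 0 < \mathsf v (g')$. By \eqref{odd}, the three positive integers
\[
\mathsf v (f'g) = \mathsf v (f'), \qquad \mathsf v (fg') = \mathsf v (g'), \qquad \mathsf v (f'g') = \mathsf v (f') + \mathsf v (g')
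\]
are all odd, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3.1}]
1. Suppose that $\theta$ is a transfer homomorphism from $\mathcal I (R)$ to a cancellative monoid. From $\mathfrak p \, \mathfrak u_2 = \mathfrak p^3$ we get $\theta (\mathfrak u_2) = \theta (\mathfrak p)^2$, and $\theta (\mathfrak p)$ is a nonunit by (T1). By (T2), the atom $\mathfrak u_2$ is a product of two proper ideals, a contradiction. So $\mathcal I (R)$ is not transfer Krull.

The atoms $\mathfrak u_d$ lie in $\LK \mathfrak p \RK$, and hence in every generating set of $\LK \mathfrak p \RK$. They are pairwise distinct because $\ord (\mathfrak u_d) = d$. So $\mathcal I (R)$ is not locally finitely generated.

If $D$ is infinite or $n \ge 3$, then $A$ is infinite. The ideals $\mathfrak q_{\alpha} = \langle X^2 + \alpha XY, Y^2 \rangle$, for $\alpha \in A$, are pairwise distinct, since $X^2 + \beta XY$ is an $A$-linear combination of $X^2 + \alpha XY$ and $Y^2$ only if $\beta = \alpha$. Moreover,
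\[
\mathfrak p \, \mathfrak q_{\alpha} = \langle X^3 + \alpha X^2Y, \ X^2Y + \alpha XY^2, \ XY^2, \ Y^3 \rangle = \mathfrak p^3 \,.
\]
Each $\mathfrak q_{\alpha}$ has a factorization by Lemma \ref{3.2}. Adjoining the atom $\mathfrak p$ to these gives infinitely many factorizations of $\mathfrak p^3$.

\smallskip
2. and 3. Let $k \ge 2$. As $\mathfrak p^k$ is not an atom, Lemma \ref{3.2} gives $\mathsf L (\mathfrak p^k) \subset [2,k]$. Conversely, for $\ell \in [2,k]$, Proposition \ref{3.4} shows that
\[
\mathfrak p^k = \mathfrak p^{\ell-1} \, \mathfrak u_{k-\ell+1}
\]
is a product of $\ell$ atoms. This proves 3. For every $\ell \ge 2$, the set $\mathsf L (\mathfrak p^{k+\ell})$ therefore contains both $k$ and $\ell$. Since a set of lengths containing $0$ or $1$ is a singleton, 2. follows.

\smallskip
4. Write $q = r/s$ with integers $r > s \ge 2$, not necessarily coprime. By 3. and Lemma \ref{3.3},
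\[
\mathsf L \big( X^{s-2} \, \mathfrak p^{r-s+2} \big) = (s-2) + [2, r-s+2] = [s,r] \,,
\]
and this set has elasticity $q$.
\end{proof}

We close by explaining why the binomial generator matters.

\begin{remark} \label{3.5}
Let $\{0,d\} \subset E \subset [0,d]$ and $I_E = \langle X^{d-j}Y^j \colon j \in E \rangle$. The criterion of \cite[Theorem 3.3]{Bo-Co-Kh25} states, when $\mathcal I (R)$ is a BF-monoid, that $I_E$ is an atom if $E \setminus \{0\}$ is sum-free. For even $d \ge 4$, no such ideal satisfies $\mathfrak p I_E = \mathfrak p^{d+1}$. Indeed, this equation says that $E$ omits no two consecutive integers of $[0,d]$. If $1 \in E$, then $E \setminus \{0\}$ contains no two consecutive integers either, so it consists of odd numbers, although $d \in E$. If $1 \notin E$, then $2 \in E$ and $4 \notin E$, so $d \ge 6$ and $3, 5 \in E$, although $2+3=5$. Merging $X^d$ and $Y^d$ into one generator removes this obstruction: it keeps the equation, while the even number $d$ no longer occurs as a value of $\mathsf v$ on $U$.
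\end{remark}

\end{document}
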